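\documentclass[aps,preprint]{revtex4}
\usepackage{amsfonts}
\usepackage{amsmath}
\usepackage{amssymb}
\begin{document}
\title{An Energy Threshold for the Destabilization of Neutron Stars\\ by Type I Dimension Bubbles}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Type I dimension bubbles are nontopological solitons inside which massive particles become light. It has been proposed that a microscopic bubble in a neutron star grows exponentially, and either consumes the star or turns into a small black hole. We show that, when baryon number is conserved, growth requires a threshold energy. The proof applies to nonlinear, spherically symmetric evolution in general relativity, for a thin walled bubble in any strictly stable star with a smooth equation of state. It uses no accretion law and no assumption of equilibrium. For small wall tension the threshold is the redshifted nucleation barrier, and this value is sharp. Well below the threshold, the bubble's mass cannot appreciably exceed the blueshifted energy of the seed. Whatever the tension, the star cannot feed a small bubble up to gravitational collapse: a bubble that becomes compact while it is still small must have brought essentially all of the required energy with it.
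\end{abstract}

\maketitle

\section{Introduction}

If the size of a compact extra dimension varies from place to place, the effective 4d theory can contain dimension bubbles, closed domain walls across which this size changes sharply \cite{BG,DB}. In a type I bubble the extra dimension is larger inside. Particles are much lighter there, so the bubble traps them, and their pressure supports the wall against its tension $\sigma$.

Guendelman and Morris \cite{GM} studied such a bubble at the center of a neutron star (NS). They let it absorb every neutron that strikes it, and used the flat space equilibrium relation $M=12\pi\sigma R^{2}$ between its mass and radius. The mass then grows exponentially, and the outcome hardly depends on the seed mass $M_{0}$. For $\sigma^{1/3}\lesssim3.4\times10^{5}$ GeV the star is consumed. For larger tension the bubble first becomes a black hole of mass $M_{crit}=1/(48\pi G^{2}\sigma)$. Relativistic calculations for isolated fermion solitons support this scaling of the collapse mass \cite{LP,DFPU}, but do not tell us whether a star can supply it.

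There is reason to doubt that it can. A droplet of a new phase, favored by a pressure difference $\Delta P$, must pass over the Gibbs barrier $16\pi\sigma^{3}/3\Delta P^{2}$. This barrier is the basis of work on quark matter nucleation \cite{Nuc} and on stellar conversion triggered by dark matter \cite{DM}. (Scalar bubbles induced by the stellar density itself are treated in \cite{BSSSW}.) The barrier, however, is computed in flat space and in a uniform reservoir. That calculation does not cover a bubble near gravitational collapse, or the possibility that the star's binding energy is released and focused onto the bubble. Static reasoning can indeed fail here: simulations find that a phase transition can collapse a star even when a stable final state exists \cite{BM}.

Here we treat the bubble and the star as one self-gravitating system. Let $\mathcal{E}$ be its mass in excess of the cold star with the same baryon number. For a seed without baryon number, captured from rest far away, $\mathcal{E}=M_{0}$. Let $\alpha_{c}$ be the redshift factor at the center of the star. We show that, for small $\mathcal{E}/M_{NS}$, a subcritical bubble cannot run away unless $\mathcal{E}$ reaches
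\begin{equation}
\mathcal{E}_{c}=\alpha_{c}\,\frac{16\pi\sigma^{3}}{3\,\Delta P^{2}} \label{Ec}
\end{equation}
to leading order. For $\mathcal{E}\ll\mathcal{E}_{c}$ we find $M\lesssim\mathcal{E}/\alpha_{c}$ for an unlimited time. The only escape is the gravitational collapse of a region whose mass obeys the same bound. The precise statement is in Sec.~\ref{sec:time}.

The main step is a nonlinear energy inequality for relativistic stars. Their linear stability is well understood \cite{Ch,HL}, the second variation is known to control the mass aspect of small stars of stiff fluid \cite{FS}, and conditional nonlinear stability has been proved in Newtonian gravity \cite{Newt}. We need more than this, because the compactness near the bubble may be of order one. We adapt the Riccati method of Legendre and Jacobi from the calculus of variations \cite{GF} so that it tolerates such a region.

\section{Spherical Accretion with Pauli Blocking}
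\label{sec:acc}

The origin of the threshold can be seen in the model of \cite{GM}. The star is a uniform degenerate gas of neutrons of mass $m_{n}$, with $p_{F}\approx0.45$ GeV and $E_{F}\approx1.04$ GeV, and the motion of the wall is neglected. For occupation number $f$, the flux striking the wall in the energy range $dE$ is $(E^{2}-m_{n}^{2})f\,dE/4\pi^{2}$. At given energy and tangential momentum, the wall transmits with the same probability in both directions. If $\mathcal{T}(E)$ is the angular average of this probability, the baryon number and mass of the bubble change at the rates
\begin{equation}
\begin{pmatrix}\dot{N}_{b}\\ \dot{M}\end{pmatrix}
=\frac{R^{2}}{\pi}\int_{m_{n}}^{\infty}\begin{pmatrix}1\\ E\end{pmatrix}(E^{2}-m_{n}^{2})\,\mathcal{T}\,(f_{out}-f_{in})\,dE . \label{rate}
\end{equation}
Setting $\mathcal{T}=1$ and $f_{in}=0$ gives the rate $\dot{M}=p_{F}^{4}R^{2}/4\pi$ of \cite{GM}. But the absorbed baryons occupy interior states, so $f_{in}$ does not remain zero.

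Let $P(\nu)$ and $P_{b}(\nu)$ be the zero temperature pressures of the ordinary and bubble phases at baryon chemical potential $\nu$. For neutrons that are massless inside the bubble, $P_{b}=\nu^{4}/12\pi^{2}-\lambda$, where $\lambda\geq0$ is the interior vacuum energy. A cold bubble in mechanical equilibrium has a Fermi energy $\mu_{b}$ given by $P_{b}(\mu_{b})=P(E_{F})+2\sigma/R$. By (\ref{rate}) it gains mass only if $\mu_{b}<E_{F}$, that is, only if
\begin{equation}
R>R_{c}=\frac{2\sigma}{\Delta P},\qquad\Delta P=P_{b}(\mu_{c})-P(\mu_{c}). \label{Rc}
\end{equation}
Here $\mu_{c}$ is the chemical potential at the center of the star, equal to $E_{F}$ in this model.

\subsection{Ground State Inequality}

A real bubble may be hot, rapidly moving, or far from equilibrium. We therefore keep just one consequence of the exclusion principle. Let $e$ and $n$ be the energy and baryon densities in any local inertial frame. For a Fermi gas with arbitrary occupation numbers $0\leq f\leq1$, the quantity $e-\nu n=2\int(E-\nu)f\,d^{3}p/(2\pi)^{3}$ is smallest when exactly the states with $E<\nu$ are filled. The minimum is minus the pressure. Radiation and antibaryons only add to $e-\nu n$. Thus, for every $\nu>0$,
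\begin{equation}
e-\nu n\geq\left\{
\begin{array}{ll}
-P_{b}(\nu), & r<R,\\
-P(\nu), & r>R.
\end{array}\right. \label{gs}
\end{equation}
For interacting matter, (\ref{gs}) is the variational definition of the zero temperature pressure of each phase.

From now on the equations of state are general. We assume (\ref{gs}) and $e\geq0$. We take $P$ to be twice continuously differentiable, with $P=0$ for $\nu\leq m_{B}$ and $P''>0$ for $\nu>m_{B}$, where $m_{B}$ is the mass per baryon at the stellar surface. Of $P_{b}$ we require only that it be finite and convex, and hence locally Lipschitz. This allows for deconfinement or Kaluza-Klein modes inside the bubble. We take $\Delta P>0$. The other case is covered by enlarging $P_{b}$, which preserves (\ref{gs}).

\section{Far-from-Equilibrium Bubbles}

\subsection{The Bubble and the Star}

In this section we use units with $G=R_{NS}=1$. The time dependent metric is
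\begin{equation}
ds^{2}=-\alpha^{2}dt^{2}+\frac{dr^{2}}{w^{2}}+r^{2}d\Omega^{2},\qquad w^{2}=1-\frac{2m(r,t)}{r}.
\end{equation}
Let $e$ and $n$ be measured by observers at fixed $r$. Away from the wall, the enclosed mass and baryon number obey the exact equations
\begin{equation}
m'=4\pi r^{2}e,\qquad N'=4\pi r^{2}n/w, \label{con}
\end{equation}
with $m=N=0$ at the center. The wall is thin, has surface energy density $\sigma$, and carries no baryon number. We write $m_{-},w_{-}$ for the values just inside it and $M,w_{+}$ for those just outside, and put $V=4\pi R^{3}/3$. The junction condition \cite{Is} is
\begin{equation}
\sqrt{w_{-}^{2}+(dR/d\tau)^{2}}-\sqrt{w_{+}^{2}+(dR/d\tau)^{2}}=4\pi\sigma R,
\end{equation}
with $\tau$ the proper time of the wall. Multiplying by the sum of the square roots gives, for any wall velocity,
\begin{equation}
M-m_{-}\geq4\pi\sigma R^{2}w_{+}. \label{wall}
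\end{equation}

The total mass $m(\infty)$ and baryon number $N(\infty)$ are conserved. Emitted radiation remains included in $m(\infty)$. We consider any evolution in which $R$ is continuous in $t$, and $m$ is continuous in $t$ uniformly on regions bounded away from the wall and the center. Shocks and dissipation are allowed.

The reference star is the cold static star with no bubble and the same total baryon number. Its profiles carry a subscript 0, and $\mathcal{E}=m(\infty)-M_{NS}$. Its chemical potential is $\mu_{\infty}/\alpha_{0}(r)$, where $\mu_{\infty}=\alpha_{c}\mu_{c}=m_{B}\sqrt{1-2M_{NS}}$. Define
\begin{equation}
H(r,m,h)=4\pi r^{2}h\,P\!\left(\frac{\mu_{\infty}}{h\sqrt{1-2m/r}}\right)
\end{equation}
and $h_{0}=\alpha_{0}/w_{0}$. Cold matter at rest has $n=P'(\nu)$ and $e=\nu P'(\nu)-P(\nu)$, so the equations of stellar structure become
\begin{equation}
m_{0}'=-H_{h},\qquad h_{0}'=H_{m},\qquad\mu_{\infty}N_{0}'=h_{0}m_{0}'+H. \label{tov}
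\end{equation}
Subscripts on $H$ denote partial derivatives, and omitted arguments are $(r,m_{0},h_{0})$. The function $h_{0}$ increases from $\alpha_{c}$ at the center to $1$ at the surface, and equals $1$ outside.

\subsection{A Monotone Function of the Radius}

Fix a time and let $y=m-m_{0}$. For a function $\kappa(r)$, to be chosen below, define
\begin{equation}
\Phi(r)=h_{0}y-\tfrac{1}{2}\kappa y^{2}-\mu_{\infty}(N-N_{0}),\qquad k=h_{0}-\kappa y,\qquad\nu=\frac{\mu_{\infty}}{kw}. \label{Phi}
\end{equation}
Differentiating, and using (\ref{con}) and (\ref{tov}), we obtain the identity
\begin{equation}
\Phi'=4\pi r^{2}k\,[e-\nu n+P(\nu)]-\tfrac{1}{2}\kappa'y^{2}-\left[H(r,m,k)-H-H_{m}y+H_{h}\kappa y\right].
\end{equation}
The last bracket is the remainder of a first order Taylor expansion along the segment from $(m_{0},h_{0})$ to $(m,k)$. Therefore, for some $\vartheta\in(0,1)$,
\begin{equation}
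\Phi'=4\pi r^{2}k\,[e-\nu n+P(\nu)]-\tfrac{1}{2}y^{2}\left[\kappa'+Q(r,\vartheta y,\kappa)\right], \label{dPhi}
\end{equation}
where $Q(r,y,\kappa)$ is $H_{mm}-2\kappa H_{mh}+\kappa^{2}H_{hh}$ evaluated at $(r,m_{0}+y,h_{0}-\kappa y)$. Explicitly,
\begin{equation}
Q=4\pi k\left[\nu^{2}P''(\nu)\left(\frac{1}{w^{2}}+\frac{r\kappa}{k}\right)^{2}+\frac{3\nu P'(\nu)}{w^{4}}\right]. \label{Q}
\end{equation}
This is nonnegative for $k>0$. It stays bounded as $r\rightarrow0$, even when $m/r$ is not small, provided $w$ and $k$ are bounded away from zero. Outside the bubble the first term of (\ref{dPhi}) is nonnegative by (\ref{gs}). We now choose $\kappa$ so that the second is also nonnegative.

This is where the stability of the star enters. Set $\kappa=0$, take cold matter at rest with no bubble, and integrate (\ref{dPhi}) to second order. This gives the second variation of the mass at fixed baryon number,
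\begin{equation}
I[y]=\frac{1}{2}\int_{0}^{1}\left[\frac{(y'+H_{mh}y)^{2}}{H_{hh}}-H_{mm}y^{2}\right]dr,\qquad y(0)=y(1)=0 .
\end{equation}
We assume that the star is strictly stable, meaning that $I[y]>0$ for $y\neq0$. This is the usual criterion for the absence of growing or neutral radial modes \cite{Ch,HL}.

The linearization of the first two equations (\ref{tov}) is
\begin{equation}
\xi'=-H_{mh}\xi-H_{hh}\zeta,\qquad\zeta'=H_{mm}\xi+H_{mh}\zeta. \label{lin}
\end{equation}
Its coefficients are continuous for $r\geq0$ and vanish for $r\geq1$. Let $(\xi_{1},\zeta_{1})$ and $(\xi_{2},\zeta_{2})$ be the solutions with central values $(0,-1)$ and $(1,0)$. For small $r>0$ we have $\xi_{1}>0$. Suppose $\xi_{1}$ vanished at some $0<a\leq1$, and let $y=\xi_{1}$ for $r<a$ and $y=0$ beyond. By (\ref{lin}) the integrand of $I$ would be $-(\xi_{1}\zeta_{1})'$ on $[0,a]$, giving $I[y]=0$, a contradiction. Hence $\xi_{1}>0$ for all $r>0$.

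It follows that $\xi_{2}+s\xi_{1}>0$ everywhere for large $s$. By (\ref{lin}), the bounded function $\kappa=-(\zeta_{2}+s\zeta_{1})/(\xi_{2}+s\xi_{1})$ has $\kappa(0)=s$ and solves
\begin{equation}
\kappa'=-Q(r,0,\kappa)-F(r) \label{ric}
\end{equation}
with $F=0$. Two values of $s$ give two solutions which never meet and are constant for $r\geq1$. Since $Q(r,0,\kappa)$ is quadratic in $\kappa$ with bounded coefficients, Gronwall's inequality shows that both persist under a small forcing. Thus there are constants $\delta,g>0$ and $K\geq2$, depending only on the star, with the following property. Whenever $F\geq0$ is supported in $[0,2]$ and $\int F\,dr\leq3\delta$, (\ref{ric}) has solutions $\kappa_{\pm}$ with
\begin{equation}
|\kappa_{\pm}|\leq K,\qquad\kappa_{+}-\kappa_{-}\geq g\qquad\text{for all }r\geq0. \label{gap}
\end{equation}

Now fix a compactness $C$ with $8/9\leq C<1$. The reference star has $2m_{0}/r<8/9$ \cite{Bu}. On the set $r\leq\alpha_{c}/K$, $|\kappa|\leq K$, $0\leq2m/r\leq C$, we have $|y|\leq r/2$ and $k\geq\alpha_{c}/2$. So $Q$ has a finite upper bound $Q_{1}$ there. Choose $r_{1}\leq\min(\alpha_{c}/K,\delta/Q_{1})$, and take
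\begin{equation}
F=Q_{1}\ \text{ on }[0,r_{1}],\qquad F=\delta\ \text{ on }(r_{1},2],\qquad F=0\ \text{ for }r>2 .
\end{equation}
Next choose $0<\eta\leq r_{1}/K$ so small that, for $r\geq r_{1}$, $|y|\leq\eta$ and $|\kappa|\leq K$:
\begin{itemize}
\item $2m/r<C$;
\item $Q(r,y,\kappa)\leq Q(r,0,\kappa)+\delta$ for $r\leq2$, which is possible by uniform continuity;
\item $\nu<m_{B}$, and so $Q=0$, for $r\geq2$, which is possible because $kw\geq(1-K\eta)\sqrt{1-M_{NS}-\eta}$ there.
\end{itemize}
We call a configuration admissible if
\begin{equation}
2m/r\leq C\ \text{ everywhere},\qquad R<r_{1},\qquad|y|\leq\eta\ \text{ for }r\geq r_{1}. \label{adm}
\end{equation}
For an admissible configuration, and for either of $\kappa_{\pm}$, we have $k>0$ and $\kappa'+Q(r,\vartheta y,\kappa)\leq0$ in each of the three ranges of $r$. Hence $\Phi$ is nondecreasing outside the bubble. No smallness has been assumed for densities, temperatures or velocities.

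\subsection{Bounds at a Fixed Time}

Fix $0<\epsilon<1/2$ and put $A=\max(\mathcal{E},0)/\alpha_{c}$. We write $c$ for positive constants that depend only on the star, $P_{b}$, $C$ and $\epsilon$. They do not depend on $\sigma$ or $r_{1}$, so we may take $r_{1}$ as small as they require, and choose $\eta$ afterwards. Consider an admissible configuration.

Inside the bubble $|k-\alpha_{c}|\leq cr$, while $\nu$ lies in a fixed compact interval with $|\nu-\mu_{c}|\leq c(r+m/r)$. From (\ref{gs}) and (\ref{dPhi}),
\begin{equation}
\Phi'\geq-4\pi r^{2}k\,[P_{b}(\nu)-P(\nu)]\geq-4\pi r^{2}\alpha_{c}\left[\Delta P+c\,(r+m/r)\right],\qquad r<R. \label{in}
\end{equation}
At the wall $\Phi$ jumps by $\int_{m_{-}}^{M}k\,dm$. By (\ref{wall}) this is at least $\alpha_{c}(1-cR)4\pi\sigma R^{2}w_{+}\geq0$. At the center $\Phi=0$. At infinity, conservation of baryon number and $K|\mathcal{E}|\leq r_{1}$ give
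\begin{equation}
\Phi(\infty)=\mathcal{E}-\tfrac{1}{2}\kappa(\infty)\mathcal{E}^{2}\leq(1+r_{1})\alpha_{c}A. \label{end}
\end{equation}
Integrating outward from the center and inward from infinity, we find
\begin{equation}
-cR^{3}\leq\Phi(r)\leq(1+r_{1})\alpha_{c}A+cR^{3}\qquad\text{for all }r. \label{two}
\end{equation}
Integrating over all $r$ and keeping the wall term, we find
\begin{equation}
(1+r_{1})A\geq(1-cR)\,4\pi\sigma R^{2}w_{+}-(\Delta P+cR)V-cR^{2}M. \label{full}
\end{equation}
These inequalities control the star, the central mass, and the bubble radius in turn.

First, the functions $\Phi_{\pm}$ built from $\kappa_{\pm}$ satisfy $\Phi_{-}-\Phi_{+}=\frac{1}{2}(\kappa_{+}-\kappa_{-})y^{2}$. By (\ref{gap}) and (\ref{two}),
\begin{equation}
y^{2}\leq c\,(A+R^{3})\qquad\text{for all }r. \label{star}
\end{equation}

Second, apply (\ref{gs}) at the fixed value $\bar{\nu}=4\mu_{c}/(\epsilon\sqrt{1-C})$. In either phase it gives $n\leq(e+c)/\bar{\nu}$, and so $\mu_{c}N\leq\epsilon m/4+cr^{3}$ by (\ref{con}). For $r\leq r_{1}$ we also have $h_{0}y\geq\alpha_{c}m-cr^{3}$ and $y^{2}\leq rm+cr^{6}$. Hence $\Phi/\alpha_{c}\geq(1-\epsilon/4-cr_{1})m-cr^{3}$. For small $r_{1}$, (\ref{two}) then yields
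\begin{equation}
m(r)\leq(1+\epsilon/2)A+c\,(r^{3}+R^{3}),\qquad r\leq r_{1}. \label{mass}
\end{equation}
If $r\geq R$ and $2m/r\geq\epsilon$, then $r^{3}+R^{3}\leq4r_{1}^{2}m/\epsilon$, and the last term can be absorbed on the left. For small $r_{1}$ this gives
\begin{equation}
m(r)\leq(1+\epsilon)A\qquad\text{if }R\leq r\leq r_{1}\text{ and }2m/r\geq\epsilon. \label{compact}
\end{equation}

Third, suppose that $R\leq R_{c}$, so that $4\pi\sigma R^{2}\geq\frac{3}{2}\Delta P\,V$. Insert this in (\ref{full}), along with $w_{+}\geq1-2M/R$ and the bound $M\leq2A+cR^{3}$ from (\ref{mass}). The result is $(1+cr_{1})A\geq(1-cr_{1})\frac{1}{2}\Delta P\,V$. For small $r_{1}$,
\begin{equation}
\tfrac{1}{2}\Delta P\,V\leq(1+\epsilon)A\qquad\text{if }R\leq R_{c}. \label{vol}
\end{equation}
The left side is exactly $(R/R_{c})^{3}\mathcal{E}_{c}/\alpha_{c}$. Equations (\ref{mass}) and (\ref{vol}) give $M\leq cA$. Equation (\ref{wall}), with $\sigma=R_{c}\Delta P/2$, gives $R^{3}\leq cMR/R_{c}$. Using (\ref{mass}) once more,
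\begin{equation}
M\leq\left(1+\epsilon+cR/R_{c}\right)A\qquad\text{if }R\leq R_{c}. \label{Mb}
\end{equation}

\subsection{Evolution in Time}
\label{sec:time}

Choose $r_{\ast}<r_{1}$, and then $\mathcal{E}_{\ast}>0$, so that
\begin{equation}
c\left(\frac{\mathcal{E}_{\ast}}{\alpha_{c}}+r_{\ast}^{3}\right)<\eta^{2},\qquad\frac{\mathcal{E}_{\ast}}{\alpha_{c}}\leq(1-\epsilon)\frac{2\pi}{3}\Delta P\,r_{\ast}^{3}, \label{choice}
\end{equation}
with $c$ the constant in (\ref{star}). Suppose that $\mathcal{E}\leq\mathcal{E}_{\ast}$, that $\sup|y|<\eta$ initially, and that $2m/r\leq C$ during the evolution. As long as $R\leq r_{\ast}$, the supremum of $|y|$ over $r\geq r_{1}$ cannot reach $\eta$. At the first such time the configuration would be admissible, and (\ref{star}) and (\ref{choice}) would make the supremum strictly less than $\eta$. So all the bounds above hold for as long as $R\leq r_{\ast}$.

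Suppose also that $\mathcal{E}\leq(1-\epsilon)\mathcal{E}_{c}$, and let $\bar{R}=\min(R_{c},r_{\ast})$. By (\ref{vol}) and (\ref{choice}), $R\leq\bar{R}$ implies $R^{3}\leq(1-\epsilon^{2})\bar{R}^{3}$. By continuity, a bubble that starts below $\bar{R}$ never reaches it. Finally, a sphere with $2m/r=C$ must have $r<r_{1}$. It either lies inside the bubble, where $m\leq M$, or is covered by (\ref{compact}). Restoring units, we have proved the following.

\medskip
\noindent\textbf{Theorem.} \textit{Fix a strictly stable star, an interior pressure $P_{b}$, and numbers $8/9\leq C<1$ and $0<\epsilon<1/2$. There are positive constants $r_{\ast}$, $\mathcal{E}_{\ast}$, $\eta$ and $c$, all independent of $\sigma$, with the following property. Consider an evolution with $\mathcal{E}\leq\mathcal{E}_{\ast}$ which starts with $0<R<r_{\ast}$ and $\sup|m-m_{0}|<\eta$, over a time interval of any length during which $2Gm/r\leq C$.}

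\textit{(i) If $R(0)<R_{c}$ and $\mathcal{E}\leq(1-\epsilon)\mathcal{E}_{c}$, then throughout the interval}
\begin{equation}
\left(\frac{R}{R_{c}}\right)^{3}\leq(1+\epsilon)\frac{\mathcal{E}}{\mathcal{E}_{c}},\qquad|m-m_{0}|\leq c\sqrt{\mathcal{E}M_{NS}}, \label{res1}
\end{equation}
\begin{equation}
M\leq\bar{M}\equiv\left[1+\epsilon+c\left(\frac{\mathcal{E}}{\mathcal{E}_{c}}\right)^{1/3}\right]\frac{\mathcal{E}}{\alpha_{c}}. \label{res2}
\end{equation}
\textit{Any sphere on which $2Gm/r$ reaches $C$ encloses a mass of at most $\bar{M}$.}

\textit{(ii) Whether or not the conditions of (i) hold, a bubble whose radius has never exceeded $r_{\ast}$ can have $2GM/R\geq\epsilon$ only if $M\leq(1+\epsilon)\mathcal{E}/\alpha_{c}$.}
\medskip

The proof also applies with $R=0$. It then shows that every strictly stable star in our class is nonlinearly stable, in the sense of the second bound (\ref{res1}), unless the perturbation concentrates its own energy to compactness $C$.

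\subsection{Sharpness of the Threshold}

The value $\mathcal{E}_{c}$ is the true height of the barrier when $R_{c}\ll R_{NS}$. To see this, take the wall and all matter to be momentarily at rest, with $0\leq R\leq2R_{c}$. Fill the bubble with cold matter at chemical potential $\mu_{c}$. Outside it take cold matter with $n=n_{0}(r)$, apart from a correction of order $R_{c}^{3}$ in a fixed shell which restores the total baryon number. Equations (\ref{con}) and the junction condition then determine valid initial data, with $y=O(R_{c}^{3})$.

Use $\kappa=0$ in (\ref{Phi}). Since $e-\mu_{c}n=-P_{b}(\mu_{c})$ inside, the value of $\Phi$ just outside the wall is $\alpha_{c}(4\pi\sigma R^{2}-\Delta P\,V)+O(R_{c}^{5})$. Outside, both terms of (\ref{dPhi}) are of second order and contribute $O(R_{c}^{6})$. Thus
\begin{equation}
\frac{\mathcal{E}}{\mathcal{E}_{c}}=3\left(\frac{R}{R_{c}}\right)^{2}-2\left(\frac{R}{R_{c}}\right)^{3}+O\!\left(\frac{R_{c}^{2}}{R_{NS}^{2}}\right).
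\end{equation}
These states form a continuous path from the unperturbed star to states of lower mass, and the energy along the path peaks at $\mathcal{E}_{c}$ to leading order. The conservation laws therefore cannot give a higher threshold.

\section{Black Hole Formation, Survival of the Star}

For orientation we use the Fermi gas of Sec.~\ref{sec:acc} with $\lambda=0$, for which $\Delta P\approx9.8\times10^{-3}$ GeV$^{4}$. We take $\alpha_{c}\approx0.65$, the value for a uniform star of mass $1.4M_{\odot}$ and radius 10 km. With $\sigma=\sigma_{GeV}\,$GeV$^{3}$,
\begin{equation}
R_{c}\approx4\times10^{-12}\,\sigma_{GeV}\ \text{cm},\qquad\mathcal{E}_{c}\approx1\times10^{5}\,\sigma_{GeV}^{3}\ \text{GeV}.
\end{equation}
The seed mass, which enters \cite{GM} only through a logarithm, thus decides the outcome. The threshold rises as the ninth power of the energy scale $\sigma^{1/3}$. Far below it, (\ref{res2}) limits the bubble to about $1.5M_{0}$, and this increase is just the energy gained in falling into the star.

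For $\sigma^{1/3}\gtrsim6\times10^{5}$ GeV the critical radius exceeds $R_{NS}$. By (\ref{choice}), every seed covered by the theorem then falls under part (i). This range is nearly the whole black hole branch of \cite{GM}. Part (ii) applies at any tension. It shows that a small bubble can approach collapse at a mass of order $M_{crit}$ only if the seed energy was already of that order, wherever exactly the instability sets in. Table \ref{t1} compares the two pictures.

\begin{table}[htbp]\centering
\begin{tabular}{|c|c|c|c|}\hline
$\sigma_{GeV}^{1/3}$ & Outcome in \cite{GM} for $M_{0}=1$ GeV & $R_{c}$ & Seed energy needed (GeV)\\\hline
$10^{0}$ & star consumed & $4\times10^{-12}$ cm & $1\times10^{5}$\\\hline
$10^{3}$ & star consumed & $4\times10^{-3}$ cm & $1\times10^{32}$\\\hline
$10^{6}$ & black hole & $>R_{NS}$ & $\sim10^{55}$\\\hline
$10^{9}$ & black hole & $>R_{NS}$ & $\sim10^{46}$\\\hline
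$10^{12}$ & black hole & $>R_{NS}$ & $\sim10^{37}$\\\hline
$10^{16}$ & black hole & $>R_{NS}$ & $\sim10^{25}$\\\hline
\end{tabular}
\caption{Energy that a seed with $R<R_{c}$ needs in order to grow as in \cite{GM}. The first two entries are $\mathcal{E}_{c}$, and the others give the order of magnitude of $\alpha_{c}M_{crit}$. If an entry exceeds $\mathcal{E}_{\ast}$, the proved bound is $\mathcal{E}_{\ast}$.}
\label{t1}
\end{table}

The ratios $r_{\ast}/R_{NS}$ and $\mathcal{E}_{\ast}/M_{NS}$ are fixed by the stellar model, $P_{b}$, $C$ and $\epsilon$. We have not evaluated them. The mass at which a bubble that does grow can become compact may be estimated in the model of Sec.~\ref{sec:acc}, by a version of Landau's argument \cite{La}. Since $(E-E_{F})(f_{out}-f_{in})\leq0$, (\ref{rate}) gives $M\leq E_{F}N_{b}$ when the seed is negligible. Massless neutrons obey $n\leq(4\pi^{2}e)^{3/4}/3\pi^{2}$. If $2Gm/r\leq1/2$ inside the bubble, H\"{o}lder's inequality gives $N_{b}\leq\sqrt{2}\,(4\pi^{2}M)^{3/4}V^{1/4}/3\pi^{2}$. So $2GM/R=1/2$ requires
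\begin{equation}
M\geq\frac{\sqrt{243\pi}}{256}\,\frac{M_{P}^{3}}{E_{F}^{2}}\approx0.16\,M_{\odot},\qquad M_{P}=G^{-1/2},
\end{equation}
for every $\sigma$.

The thermal energy of a real star exceeds the smaller entries of the table, but equilibrium heat need not be counted in $\mathcal{E}$. Enclose the star in a reflecting sphere. Take as reference a thermal equilibrium state, in which $b=T/\mu$ is constant, and assume it to be strictly stable in the sense above. Inequality (\ref{gs}) holds if $b$ times the entropy density is added to $n$ and the pressures are evaluated at temperature $b\nu$. Choose the reference to have the same $N+bS$ as the initial state, where $S$ is the total entropy. The second law can only increase $N+bS$, which lowers $\Phi$ at the boundary. Thus (\ref{end}) remains valid as an upper bound, and the rest of the proof is unchanged.

The theorem is a bound on solutions and does not assert their existence. It assumes spherical symmetry, a thin wall and a macroscopic description of matter, so it does not cover tunneling, or tensions so low that $R_{c}$ is less than a neutron wavelength. It also requires that baryon number be conserved and that $P_{b}$ be finite. A bubble that destroyed baryons would evade it, as would one that stored them in a flat direction condensate, like the Q-balls of \cite{KSTT}. We have not determined the final state of a bubble that passes the barrier.

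Within these limits, a neutron star that captures a subcritical bubble has two possible futures. Either it stays close to its original configuration indefinitely, or a region of mass at most $\bar{M}$ is squeezed to the verge of collapse. In the second case a black hole may form and consume the star, but the energy that starts the collapse is the seed's own. Explosions or gamma ray bursts produced by the growth of a dimension bubble therefore require seeds above the thresholds found here, or interior physics that removes the exclusion principle's limit on stored baryon number.

\begin{thebibliography}{99}

\bibitem{BG} S.K. Blau and E.I. Guendelman, Phys. Rev. D \textbf{40}, 1909 (1989).

\bibitem{DB} J.R. Morris, Phys. Rev. D \textbf{67}, 025005 (2003); E.I. Guendelman and J.R. Morris, arXiv:hep-th/0307012; J.R. Morris, arXiv:hep-th/0405188.

\bibitem{GM} E.I. Guendelman and J.R. Morris, ``Destabilization of neutron stars by type I dimension bubbles,'' arXiv:hep-ph/0501147.

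\bibitem{LP} T.D. Lee and Y. Pang, Phys. Rev. D \textbf{35}, 3678 (1987).

\bibitem{DFPU} L. Del Grosso, G. Franciolini, P. Pani and A. Urbano, ``Fermion soliton stars,'' arXiv:2301.08709.

\bibitem{Nuc} M.L. Olesen and J. Madsen, ``Nucleation of quark matter bubbles in neutron stars,'' arXiv:astro-ph/9401002; K. Iida and K. Sato, Prog. Theor. Phys. \textbf{98}, 277 (1997).

\bibitem{DM} ``Dark, deep, deconfining: Phase transitions in neutron stars as powerful probes of hidden sectors,'' arXiv:2507.08076; Z. Yin and H.-Y. Zhang, ``Metastable neutron stars as transient-rate detectors of heavy dark matter,'' arXiv:2609.30335.

\bibitem{BSSSW} R. Balkin, J. Serra, K. Springmann, S. Stelzl and A. Weiler, ``Density induced vacuum instability,'' arXiv:2105.13354.

\bibitem{BM} H. Borthakur and R. Mallick, ``Quark deconfinement as a natural trigger of Type-I critical collapse: black holes from neutron stars deemed stable,'' arXiv:2611.04679.

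\bibitem{Ch} S. Chandrasekhar, Astrophys. J. \textbf{140}, 417 (1964); B.K. Harrison, K.S. Thorne, M. Wakano and J.A. Wheeler, \textit{Gravitation Theory and Gravitational Collapse} (University of Chicago Press, 1965).

\bibitem{HL} M. Had\v{z}i\'{c} and Z. Lin, ``Turning point principle for relativistic stars,'' arXiv:2006.09749.

\bibitem{FS} G. Fournodavlos and V. Schlue, ``On `hard stars' in general relativity,'' arXiv:1710.00754.

\bibitem{Newt} G. Rein, Arch. Ration. Mech. Anal. \textbf{168}, 115 (2003); Z. Lin, Y. Wang and H. Zhu, ``Nonlinear stability of non-rotating gaseous stars,'' Math. Ann. \textbf{391}, 843.

\bibitem{GF} I.M. Gelfand and S.V. Fomin, \textit{Calculus of Variations} (Prentice-Hall, 1963).

\bibitem{Is} W. Israel, Nuovo Cimento B \textbf{44}, 1 (1966); S.K. Blau, E.I. Guendelman and A.H. Guth, Phys. Rev. D \textbf{35}, 1747 (1987).

\bibitem{Bu} H.A. Buchdahl, Phys. Rev. \textbf{116}, 1027 (1959).

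\bibitem{La} L.D. Landau, Phys. Z. Sowjetunion \textbf{1}, 285 (1932).

\bibitem{KSTT} A. Kusenko, M. Shaposhnikov, P.G. Tinyakov and I.I. Tkachev, Phys. Lett. B \textbf{423}, 104 (1998).

\end{thebibliography}

\end{document}
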